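\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}[lem]{Claim}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{fct}[lem]{Fact}
\newtheorem{defn}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Dense}{\textsc{Test-Dense}}
\newcommand{\Light}{\textsc{Test-Light}}

\title{Pseudorandom generators from regular one-way functions\\ need a long seed or many rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study black-box constructions of pseudorandom generators from a regular one-way function on $n$ bits whose regularity is not known. Constructions with a nearly linear seed exist, but they call the function sequentially. The known construction that makes all of its calls in parallel has a seed of about $n^2$ bits.

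We show that this gap is inherent. A fully black-box generator that makes polynomially many calls in $d$ rounds must have seed length $s$ satisfying $d\cdot(s+n)=\Omega(n^2/\log n)$, even if it stretches by only one bit. We place no restriction on how the calls are chosen or on how their answers are processed. We also give a matching construction, so that the optimal seed length is $\Theta(n^2/(d\log n))$ for every $d\le n/\log^3 n$. In particular it is $\Theta(n^2/\log n)$ for non-adaptive generators.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background: Generators from regular one-way functions}

Every one-way function can be turned into a pseudorandom generator~\cite{HILL99}. The cost of such a transformation is usually measured by its seed length, its number of calls to the function, and the adaptivity of these calls. For a one-way permutation on $n$ bits all three are as small as one could hope, since a single call and a seed of $O(n)$ bits suffice~\cite{GL89}. For an arbitrary one-way function, the constructions of~\cite{HRV10,VZ12} make $\tilde O(n^3)$ calls.

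Between these two cases lie the \emph{regular} functions, in which all images have the same number of preimages. The construction is not told this number. Goldreich, Krawczyk and Luby~\cite{GKL93} obtained a generator with seed length $\tilde O(n^3)$ in this setting. Haitner, Harnik and Reingold~\cite{HHR06} reduced the seed to $O(n\log n)$, and Yu, Li and Weng~\cite{YLW13} reduced it to $O(n)$ when the hardness of the function is known. Holenstein and Sinha~\cite{HS12} asked for the least possible seed length and number of calls of a black-box construction, and they proved that $\Omega(n/\log n)$ calls are needed even for regular functions.

All of these generators for regular functions are iterative: each call depends on the answer to the previous one. Mazor and Zhang~\cite{MZ21} showed that the optimal number of calls can also be achieved with no adaptivity at all, at the price of a seed of length $O(n^2)$. Thus each of the three costs can be made essentially optimal, and the question left open is whether a single construction can achieve all three. Must a parallel generator have a long seed?

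Known limitations of non-adaptive generators~\cite{Vio05,BJP11,MV11} do not answer this. They rule out large stretch, and they restrict the form of the construction. We know of no earlier superlinear lower bound on the seed needed to gain one bit from a regular function, even without adaptivity.

\subsection{The black-box model}

We work with fully black-box constructions~\cite{RTV04} at a fixed input length $n$. A function $f:\bits^n\to\bits^n$ is \emph{regular} if all of its nonempty fibers have the same size.

\begin{defn}\label{def:model}
An \emph{$(s,d,q)$-generator} is a deterministic oracle algorithm $G^f:\bits^s\to\bits^{s+1}$ that makes at most $q$ calls to $f$, in at most $d$ rounds. The list of calls in a round is determined by the seed and by the answers from earlier rounds. The \emph{advantage} of $D:\bits^{s+1}\to\bits$ against $G^f$ is
\[
\Pr_{w\in\bits^s}[D(G^f(w))=1]-\Pr_{z\in\bits^{s+1}}[D(z)=1].
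\]
An \emph{$(\eps,T)$-reduction} for $G$ is a randomized oracle algorithm $R$, making at most $T$ queries, with the following property. For every regular $f$ and every $D$ with advantage at least $\eps$ against $G^f$, the output of $R^{f,D}(f(x))$ is a preimage of $f(x)$ with probability at least $1/T$ over a uniform $x$ and the coins of $R$.
\end{defn}

\noindent{\bf Discussion.}
A polynomial-time construction has $q=\poly(n)$, and for every inverse polynomial $\eps$ it has an $(\eps,T)$-reduction with $T=\poly(n)$. A longer output can be truncated to $s+1$ bits. We limit only the oracle access of $G$ and $R$, and not their running time. The reduction may be fully adaptive. As in the main theorem of~\cite{HS12}, the function is called on a single input length, and the reduction receives no advice that depends on its oracles.

\subsection{Our results}

We determine how the seed length depends on the number of rounds; see Table~\ref{tab:results}.

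\begin{table}[ht]\centering\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}\hline
{\bf Question} & {\bf Our results} & {\bf Earlier work}\\\hline
Seed length with one round & $\Theta\!\left(\frac{n^2}{\log n}\right)$ & $O(n^2)$ \cite{MZ21}\\\hline
Seed length with $d\le n/\log^3 n$ rounds & $\Theta\!\left(\frac{n^2}{d\log n}\right)$ & $O(n^2)$ \cite{MZ21}\\\hline
Rounds for seed length $O(n\log n)$ & $\Omega\!\left(\frac{n}{\log^2 n}\right)$ & $O\!\left(\frac{n}{\log n}\right)$ \cite{HHR06}\\\hline
\end{tabular}
\caption{Polynomial-time fully black-box generators from regular one-way functions of unknown regularity.}\label{tab:results}
\end{table}

\noindent{\bf A lower bound for all generators.}
Our main result (Theorem~\ref{thm:lower}) is that an $(s,d,q)$-generator with a $(1/(100q),T)$-reduction must satisfy
\[
d\,(s+n)\log(qT)=\Omega(n^2).
\]
The number of calls enters only through its logarithm, so making many parallel calls on correlated inputs does not help. The bound holds even if the regularity is promised to be one of two known values. Together with~\cite{HHR06}, it shows that adaptivity shortens the seed by a nearly linear factor.

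\medskip\noindent{\bf A matching construction.}
For every $d\le n$ we give a polynomial-time generator with $d$ rounds, $O(d+n/\log n)$ calls and seed length $O(n^2/(d\log n)+n\log^2n)$ (Theorem~\ref{thm:upper}). It is assembled from known parts: the chain of~\cite{MZ21}, a short hash function in the style of~\cite{HRV10}, and the reuse of outputs as later inputs, as in~\cite{VZ12}.

\subsubsection{A high-level discussion of our lower bound}

We need a regular $f$ and a distinguisher that breaks $G^f$ without helping to invert $f$. For the second requirement it is enough that each answer of the distinguisher is unlikely to change when a new image $y$ is \emph{planted} on a random fiber of $f$. The obvious distinguisher, which counts the preimages of its input $z$ under $G^f$, need not have this property.

We therefore replace the count by a \emph{score}. The score is the count plus $K$ times the expected gain from planting the most useful image, where $K=\poly(q,T)$ and the gain is measured recursively by the score itself. Since the score anticipates every planting, an actual planting changes it very little. The danger is that $q$ levels of recursion inflate it by a factor of $K^q$. This is where rounds enter. An encoding argument shows that only $O(d(s+n)/n)$ levels contribute. If $d(s+n)\log(qT)$ is much smaller than $n^2$, the inflation is thus only $2^{o(n)}$.

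The score yields two distinguishers. The first accepts strings whose score is very large. The second accepts strings that have a preimage whose evaluation uses no \emph{heavy} image, that is, no image whose planting would be useful. If $G$ has a reduction then both must fail, at each of the two regularities that we consider. So outputs of $G^f$ rarely have many preimages, and yet most evaluations use a heavy image.

These two conclusions conflict. When $y$ is heavy, the same output can usually be obtained from very many seeds by answering one call with $y$. We show that this remains true, with noticeable probability, when the fibers of $f$ are merged into much larger ones. After the merging, many of these seeds make the call in question inside a single fiber, and planting $y$ there turns all of them into genuine preimages.

\subsection{The work of Holenstein and Sinha~\cite{HS12}}

The closest earlier result is the $\Omega(n/\log n)$ bound on the number of calls in~\cite{HS12}, and we follow its overall plan. Holenstein and Sinha show that either an inverter that refuses dangerous answers succeeds, or else a much more degenerate function makes the output visibly non-uniform. Like them, we prove that an oracle is harmless by changing the function at one random place, a method that goes back to~\cite{Sim98,HH09}.

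Their analysis rests on a concentration bound for polynomials whose degree is the number of calls, and it stops applying at about $n/\log n$ calls. Every secure generator makes at least that many, so a bound on the seed has to work beyond this point. The new ingredients that allow this are the recursive score, the bound on its depth in terms of rounds (Lemma~\ref{lem:depth}), and the comparison between the two regularities (Claim~\ref{clm:merge}). We note that~\cite{HS12} also treats non-uniform reductions and calls on several input lengths, which we do not.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

Logarithms are to base $2$. Until the end of Section~\ref{sec:lower} we fix an $(s,d,q)$-generator $G$ and an integer $T$, where $q,T\ge2$ and $n\ge90$. Since empty rounds can be dropped, we take $1\le d\le q$. We set
\[
\eps=\frac1{100q},\quad b=2^{\lfloor n/9\rfloor},\quad K=1000q^2T^2,\quad
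J=\Big\lceil 2d\Big(1+\frac{s}{\log b}\Big)\Big\rceil,\quad B=(4qK)^{J+1},
\]
and we assume that
\begin{equation}\label{eq:standing}
B^{10}\le b.
\end{equation}
Our goal is to show that $G$ then has no $(\eps,T)$-reduction. We use the bound $B\ge(4qK)^3\ge10^{9}q^9$ without comment to absorb small error terms.

\begin{defn}
Let $N\in\{b^2,b^3\}$. A \emph{frame of size $N$} consists of a map $g$ from $\bits^n$ onto $[N]$ with fibers of equal size, and a set $Y\subseteq\bits^n$ with $|Y|=2N$. Elements of $[N]$ are called \emph{cells} and elements of $Y$ are called \emph{labels}.
\end{defn}

For every injection $\pi:[N]\to Y$ the function $\pi\circ g$ is regular. We write $G^\pi$ for $G^{\pi\circ g}$, and we identify $\pi$ with its set of (cell, label) pairs. A call to $x$ \emph{queries the cell} $g(x)$. The distinct cells queried in an execution are ordered by their first query, and the \emph{round of a cell} is the round of that query.

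A \emph{run} is a pair $(w,\rho)$, where $w$ is a seed and $\rho$ is a set of (cell, label) pairs with distinct cells and distinct labels, such that $G(w)$, when answered according to $\rho$, queries exactly the cells of $\rho$. The run is \emph{real} for $\pi$ if $\rho\subseteq\pi$. Each seed has exactly one real run. For $z\in\bits^{s+1}$ and $U\subseteq[N]\times Y$, let
\[
C_\pi(z,U)=\#\big\{\text{runs $(w,\rho)$ with output $z$}:\ U\subseteq\rho\ \text{ and }\ \rho\setminus U\subseteq\pi\big\}.
\]
Thus $C_\pi(z,\emptyset)$ is the number of preimages of $z$ under $G^\pi$. We abbreviate $C_\pi(z,\{(v,y)\})$ to $C_\pi(z,v,y)$.

A label is \emph{unused} if it is not in the image of $\pi$. For an unused label $y$ and a cell $v$, we write $\pi^{v\to y}$ for the injection that maps $v$ to $y$ and agrees with $\pi$ elsewhere. Unless we say otherwise, in an expectation $\pi$ is a uniform injection, $y$ is a uniform unused label, and $w$ and $v$ are uniform.

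\subsection{Useful tools}

For each fixed $v$, the map $(\pi,y)\mapsto(\pi^{v\to y},\pi(v))$ is an involution. Hence $\pi^{v\to y}$ is a uniform injection. This gives the following identity.

\begin{lem}[Planting]\label{lem:plant}
For every frame and every real-valued function $F$,
\[
\E_{\pi,w}\ \sum_{v\text{ queried by }G^\pi(w)}F\big(\pi,G^\pi(w),v\big)
=2^{-s}\E_{\pi,y}\sum_{z}\sum_{v}C_\pi(z,v,y)\,F(\pi^{v\to y},z,v).
\]
\end{lem}

\begin{proof}
Fix $v$ and $z$, and replace $\pi$ by $\pi^{v\to y}$ in the corresponding term on the left. The runs that are real for $\pi^{v\to y}$, query $v$ and output $z$ are exactly those counted by $C_\pi(z,v,y)$.
\end{proof}

The next inequality says that a certain product does not decrease by much when independent values are replaced by values shared within random groups.

\begin{lem}[Random grouping]\label{lem:group}
Let $S$ be a set of size $b^2$. For $v\in S$ let $h_v:\bits^n\to[0,1]$ have mean $m_v$, and let $m=\sum_vm_v$. Let $\kappa:S\to[b]$ be uniform among the maps with all fibers of size $b$, and let $y_1,\dots,y_b$ be independent uniform strings. Then
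\[
\E\prod_{v\in S}\big(1-h_v(y_{\kappa(v)})\big)\ \ge\ \prod_{v\in S}(1-m_v)-2b^{-1/3}m.
\]
\end{lem}

\begin{proof}
We use twice the fact that two products of numbers in $[0,1]$ differ by at most the sum of the absolute differences of their factors.

Let $\kappa':S\to[b]$ be a uniformly random map. Remove a uniformly chosen excess from each fiber that is too large, and distribute the removed elements at random among the fibers that are too small, so that all sizes become $b$. This process is invariant under permutations of $S$, so its result is distributed as $\kappa$. Each fiber size has mean $b$ and variance at most $b$, so its expected excess is at most $\sqrt b/2$. Each element is therefore moved with probability at most $1/(2\sqrt b)$. Consequently, replacing $\kappa$ by $\kappa'$ changes the expectation by at most $\sum_v2m_v/(2\sqrt b)=m/\sqrt b$.

With $\kappa'$ in place of $\kappa$, the expectation equals $\E\prod_v(1-\bar h_v)$, where $\bar h_v=\frac1b\sum_ih_v(y_i)$ has mean $m_v$ and variance at most $m_v/b$. Let $\gamma=b^{-1/3}$. If $m_v\ge\gamma$, replace the factor $1-\bar h_v$ by $1-m_v$, at an expected cost of at most $\sqrt{m_v/b}\le\gamma m_v$. If $m_v<\gamma$, replace it by $e^{-\bar h_v}$, at an expected cost of at most $\E\bar h_v^2/2\le(m_v^2+m_v/b)/2\le\gamma m_v$. Finally, Jensen's inequality gives
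\[
\E\prod_{v:\,m_v<\gamma}e^{-\bar h_v}\ \ge\prod_{v:\,m_v<\gamma}e^{-m_v}\ \ge\prod_{v:\,m_v<\gamma}(1-m_v).
\]
The total cost is at most $(b^{-1/2}+\gamma)m\le2\gamma m$.
\end{proof}

\section{Some useful procedures}\label{sec:procedures}

This section defines the score and the two distinguishers built on it. The frame is arbitrary and fixed throughout. The procedures have the whole table of $\pi$, and their running time is irrelevant.

\subsection{The procedure \textsc{Score}}

On input $\pi$ and $z$, the procedure \textsc{Score} computes the following quantities for sets $U\subseteq[N]\times Y$, from large sets to small ones. If $|U|>q$ then $V_\pi(z,U)=0$; note that $C_\pi(z,U)=0$ in this case as well. Otherwise
\begin{equation}\label{eq:score}
V_\pi(z,U)=C_\pi(z,U)+\max_yA_\pi(z,U,y),\qquad
A_\pi(z,U,y)=\frac KN\sum_{v\in[N]}V_\pi\big(z,U\cup\{(v,y)\}\big),
\end{equation}
where $y$ ranges over all labels that do not occur in $U$, whether or not $\pi$ uses them. The procedure returns the \emph{score} $V_\pi(z)=V_\pi(z,\emptyset)$ and, for each label $y$, the \emph{weight} $A_\pi(z,y)=A_\pi(z,\emptyset,y)$. The score is at least the number of preimages of $z$. We call $y$ \emph{heavy} for $(\pi,z)$ if $A_\pi(z,y)>1$. (Passing from a statistic to a slowly varying upper bound on it is familiar from smooth sensitivity in differential privacy~\cite{NRS07}.)

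It helps to unroll the recursion. A \emph{strategy} $\sigma$ assigns to every sequence of cells $(v_1,\dots,v_{i-1})$, for $1\le i\le q$, a label $y_i$ that differs from the labels $y_1,\dots,y_{i-1}$ assigned to its proper prefixes. Let
\[
W_j^\sigma=\Big(\frac KN\Big)^j\sum_{v_1,\dots,v_j}C_\pi\big(z,\{(v_1,y_1),\dots,(v_j,y_j)\}\big).
\]
Then \eqref{eq:score} says that
\begin{equation}\label{eq:unroll}
V_\pi(z)=\max_\sigma\sum_{j=0}^qW^\sigma_j
\qquad\text{and}\qquad
A_\pi(z,y)=\max_{\sigma:\,y_1=y}\ \sum_{j=1}^qW_j^\sigma.
\end{equation}

\subsubsection{Planting has little effect on the score}

\begin{lem}\label{lem:stable}
Fix $\pi$, $z$ and an unused label $y$, and write $\pi^v=\pi^{v\to y}$. Let $\Phi$ be either the score of $z$ or the weight of a fixed label for $z$. Then
\[
\E_v\,(\Phi_{\pi^v}-\Phi_\pi)_+\le\frac{\Phi_\pi}K
\qquad\text{and}\qquad
\E_v\,(\Phi_\pi-\Phi_{\pi^v})_+\le\frac{q\,\Phi_\pi}N.
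\]
Moreover, $A_{\pi^v}(z,y)\le A_\pi(z,y)$ for every $v$.
\end{lem}

\begin{proof}
We drop $z$ from the notation and write $U^v=U\cup\{(v,y)\}$. We claim that
\begin{equation}\label{eq:sub}
V_{\pi^v}(U)\le
\begin{cases}
V_\pi(U)&\text{if $y$ occurs in $U$,}\\
V_\pi(U)+V_\pi(U^v)&\text{otherwise.}
\end{cases}
\end{equation}
Both inequalities hold with $C$ in place of $V$, because $(v,y)$ is the only pair of $\pi^v$ outside $\pi$ and the labels of a run are distinct. We now use downward induction on $|U|$. If $y$ occurs in $U$, it occurs in every extension of $U$, and the first case follows from~\eqref{eq:score}. If it does not, the induction hypothesis gives
\[
A_{\pi^v}(U,y)\le A_\pi(U,y),\qquad
A_{\pi^v}(U,y')\le A_\pi(U,y')+A_\pi(U^v,y')\quad\text{for }y'\ne y,
\]
and taking the maximum gives the second case. The first of these inequalities, at $U=\emptyset$, is the last assertion of the lemma.

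When $y$ does not occur in $U$ we have $\E_vV_\pi(U^v)=A_\pi(U,y)/K\le V_\pi(U)/K$. So~\eqref{eq:sub} implies $\E_v(V_{\pi^v}(U)-V_\pi(U))_+\le V_\pi(U)/K$ for every $U$. Since $\Phi$ is a fixed nonnegative combination of such values, the first bound follows.

For the second bound, fix a strategy that attains $\Phi_\pi$ in~\eqref{eq:unroll}. It expresses $\Phi_\pi$ as a nonnegative combination of indicators $\ind{\rho\setminus U\subseteq\pi}$, and the same combination evaluated at $\pi^v$ is at most $\Phi_{\pi^v}$. An indicator can drop only if $v$ is a cell of $\rho$, which has probability at most $q/N$.
\end{proof}

To turn these bounds into stable decisions we compare $\Phi$ with a random threshold. This is a standard way to keep a test away from its boundary; see for example the neighborhood estimation procedure of~\cite{CRS15}.

\begin{cor}\label{cor:cross}
In the setting of Lemma~\ref{lem:stable}, let $\theta>0$ and let $\tau$ be uniform in $[1,2]$. Then
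\[
\Pr_{v,\tau}[\Phi_\pi\le\tau\theta<\Phi_{\pi^v}]\le\frac2K
\qquad\text{and}\qquad
\Pr_{v,\tau}[\Phi_{\pi^v}\le\tau\theta<\Phi_\pi]\le\frac{2q}N.
\]
\end{cor}

We call these events an \emph{upward} and a \emph{downward crossing} of $\Phi$.

\begin{proof}
An upward crossing requires $\Phi_\pi\le2\theta$, and given $v$ its probability is at most $(\Phi_{\pi^v}-\Phi_\pi)_+/\theta$. A downward crossing requires $\Phi_\pi>0$, and given $v$ its probability is at most
\[
\frac{\big(\min\{\Phi_\pi,2\theta\}-\Phi_{\pi^v}\big)_+}{\theta}\le\frac{2(\Phi_\pi-\Phi_{\pi^v})_+}{\Phi_\pi}.
\]
Now average over $v$.
\end{proof}

\subsubsection{Few rounds keep the score small}

The following lemma is the only place where we use the bound on the number of rounds.

\begin{lem}\label{lem:depth}
For all $\pi$, $z$, $\sigma$ and $j\ge1$ we have $W^\sigma_j\le2^s(2q^2K)^jN^{-j/d}$. Consequently $\sum_{j>J}W_j^\sigma\le1/2$.
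\end{lem}

\begin{proof}
Up to the factor $(K/N)^j$, the quantity $W_j^\sigma$ counts tuples $(w,\rho,v_1,\dots,v_j)$ such that $(w,\rho)$ is a run with output $z$, the \emph{marked} pairs $(v_i,y_i)$ belong to $\rho$, and all other pairs of $\rho$ belong to $\pi$. Given such a tuple, let $k$ be the first round with the largest number of marked cells. This number is at least $j/d$. We record the following.
\begin{enumerate}
\item The seed $w$.
\item For each $i$, the round of $v_i$ and its rank among the cells of that round. These determine $k$.
\item The label $y_i$ of each marked cell whose round is before $k$.
\item The identity $v_i$ of each marked cell whose round is after $k$.
\end{enumerate}
There are at most $2^sq^{2j}(2N)^{j-j/d}$ records.

The record determines the tuple. Indeed, we can execute the first $k-1$ rounds of $G(w)$, answering marked cells from the record and other cells from $\pi$. This reveals every cell of rounds $1,\dots,k$, so together with item~4 we know all of $v_1,\dots,v_j$. The strategy now supplies $y_1,\dots,y_j$, and we can finish the execution and recover $\rho$. This proves the first bound.

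We have $(2q^2K)^{2d}\le B^2\le N$, so $W_j^\sigma\le2^sN^{-j/(2d)}$. For $j>J$ this is at most $1/N$, by the choice of $J$ and since $N\ge b$. There are at most $q\le N/2$ such terms.
\end{proof}

\begin{lem}\label{lem:small}
For a uniform $z$ we have $\E_{\pi,z}V_\pi(z)\le B$. Moreover, the expected number of pairs $(z,y)\in\bits^{s+1}\times Y$ such that $y$ is heavy for $(\pi,z)$ is at most $2^sB$.
\end{lem}

\begin{proof}
Let $M_j(z)=N^{-j}\sum_{|U|=j}C_\pi(z,U)$, and let $M_j(z,y)$ be the same sum restricted to the sets $U$ in which $y$ occurs. For a run $(w,\rho)$ and $U\subseteq\rho$ of size $j$, we have $\Pr_\pi[\rho\setminus U\subseteq\pi]\le(2N)^j\Pr_\pi[\rho\subseteq\pi]$. The probabilities $\Pr_\pi[\rho\subseteq\pi]$ sum to $2^s$ over all runs, and each run has at most $q^j$ such subsets. Hence
\begin{equation}\label{eq:moment}
\E_\pi\sum_zM_j(z)\le2^s(2q)^j,\qquad\text{and also}\qquad\sum_yM_j(z,y)=jM_j(z).
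\end{equation}
For a fixed strategy, the set $\{(v_1,y_1),\dots,(v_j,y_j)\}$ determines its own ordering: $y_1$ is known, $v_1$ is the cell paired with it, and so on. Therefore $W_j^\sigma\le K^jM_j(z)$, and $W_j^\sigma\le K^jM_j(z,y_1)$ for $j\ge1$. By~\eqref{eq:unroll} and Lemma~\ref{lem:depth},
\[
V_\pi(z)\le\frac12+\sum_{j=0}^JK^jM_j(z)
\qquad\text{and}\qquad
\ind{A_\pi(z,y)>1}\le2\sum_{j=1}^JK^jM_j(z,y).
\]
Both assertions now follow from~\eqref{eq:moment}, since $1+\sum_{j=1}^J2j(2qK)^j\le\sum_{j=0}^J(4qK)^j\le B$.
\end{proof}

\subsection{The procedures \textsc{Test-Dense} and \textsc{Test-Light}}

Both tests use a table $\tau=(\tau_z)$ of thresholds, one for each $z\in\bits^{s+1}$, drawn independently and uniformly from $[1,2]$. Once $\pi$ and $\tau$ are fixed, each test is a Boolean function of $z$.

\begin{description}
\item[\normalfont\Dense:] Accept $z$ if and only if $V_\pi(z)>\tau_zB^2$.
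\item[\normalfont\Light:] Accept $z$ if and only if $V_\pi(z)\le2\tau_zB^2$ and there is a real run with output $z$ all of whose labels $y'$ satisfy $A_\pi(z,y')\le\tau_z$. We call such a run a \emph{witness}.
\end{description}

\begin{lem}\label{lem:safe}
Let $D_{\pi,\tau}$ be either of the two tests, and let $R$ be any algorithm that makes at most $T$ queries to $f=\pi\circ g$ and $D_{\pi,\tau}$. Then $R$ inverts $f(x)$ with probability at most $6qT/K$, over the choice of $\pi$, $\tau$, $x$ and its own coins.
\end{lem}

\begin{proof}
We first show that for every $\pi$, every unused $y$ and every $z$, writing $\pi^v=\pi^{v\to y}$,
\begin{equation}\label{eq:flip}
\Pr_{v,\tau_z}\big[D_{\pi^v,\tau}(z)\ne D_{\pi,\tau}(z)\big]\le\frac{5q}K.
\end{equation}
For \Dense{} this is immediate from Corollary~\ref{cor:cross}. For \Light{} we consider the two directions separately.

\emph{The test accepts under $\pi$ and rejects under $\pi^v$.} Among the real runs for $\pi$ with output $z$, fix one whose largest label weight is as small as possible. This choice does not depend on $v$ or $\tau_z$, and the chosen run is a witness whenever the test accepts under $\pi$. For the test to reject under $\pi^v$, either this run queries $v$, or the score crosses upward, or one of the run's at most $q$ label weights crosses upward. The probability of this is at most $q/N+2(q+1)/K$.

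\emph{The test rejects under $\pi$ and accepts under $\pi^v$.} The score crosses downward with probability at most $2q/N$. If it does not, then $V_\pi(z)\le2\tau_zB^2$, so there is no witness under $\pi$ and there are at most $4B^2$ real runs with output $z$. Consider a witness under $\pi^v$.
\begin{itemize}
\item If it does not query $v$, then it is real for $\pi$, and the weight of one of its labels crosses downward. At most $4qB^2$ labels are in question, so this has probability at most $8q^2B^2/N$.
\item If it queries $v$, then $C_\pi(z,v,y)\ge1$ and $A_{\pi^v}(z,y)\le\tau_z$. When $A_\pi(z,y)>2$ this requires a downward crossing, which has probability at most $2q/N$. When $A_\pi(z,y)\le2$ its probability is at most $\E_vC_\pi(z,v,y)\le A_\pi(z,y)/K\le2/K$.
\end{itemize}
The total is at most $(2q+4)/K+(5q+8q^2B^2)/N\le5q/K$, which proves~\eqref{eq:flip}.

The inversion experiment can be sampled by choosing $\pi$, $y$, $v$ and $\tau$, and running $R$ on input $y$ with the oracles defined by $(\pi^v,\tau)$. Then $R$ succeeds exactly when it outputs a point of the cell $v$. Compare this with the execution of $R$ on the same input and coins but with the oracles defined by $(\pi,\tau)$, which does not depend on $v$. When the latter execution first queries the test at a string $z$, the pair $(v,\tau_z)$ is still uniform given $\pi$, $y$ and the execution so far. By~\eqref{eq:flip}, the two oracles disagree on this query with probability at most $5q/K$. They disagree on a query to the function with probability $1/N$, and the final output lies in the cell $v$ with probability $1/N$. A union bound gives success probability at most $5qT/K+1/N\le6qT/K$.
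\end{proof}

\section{An \texorpdfstring{$\Omega(n^2/\log n)$}{Omega(n2/log n)} lower bound on seed length times rounds}\label{sec:lower}

We now prove our main result.

\begin{thm}\label{thm:lower}
Let $d\ge1$ and $q,T\ge2$. If an $(s,d,q)$-generator has a $(1/(100q),T)$-reduction, then
\[
d\,(s+n)\log(qT)\ \ge\ \frac{n^2}{18000}.
\]
\end{thm}

Suppose that the inequality fails. Then $n\ge90$, and so $\log b\ge n/10$ and $J+1\le20d(s+n)/n$. Since $4qK\le(qT)^9$, we get $\log B\le180\,d(s+n)\log(qT)/n\le n/100$. Thus~\eqref{eq:standing} holds and the results of Section~\ref{sec:procedures} apply. For the rest of this section we assume that $G$ has an $(\eps,T)$-reduction, and we derive a contradiction.

\medskip\noindent{\bf Structure of the proof.}
Claim~\ref{clm:tests} records what follows from the failure of the two tests. Claim~\ref{clm:many} converts heavy labels in frames of size $b^3$ into a counting statement that no longer mentions the score. Claim~\ref{clm:merge} carries this statement over to a frame of size $b^2$, where it contradicts the first part of Claim~\ref{clm:tests}.

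\subsection{Most runs use a heavy label}

\begin{clm}\label{clm:tests}
In every frame, the following hold for uniform $\pi$ and $w$, with $z=G^\pi(w)$.
\begin{enumerate}
\item[(i)] $V_\pi(z)>2B^2$ with probability at most $3\eps$.
\item[(ii)] With probability at least $9/10$, the real run of $w$ contains a label that is heavy for $(\pi,z)$.
\end{enumerate}
\end{clm}

\begin{proof}
Each test has expected advantage less than $2\eps$ over $\pi$ and $\tau$. Otherwise, since the advantage never exceeds $1$, it would be at least $\eps$ with probability at least $\eps$. The reduction would then invert with probability at least $\eps/T>6qT/K$, contrary to Lemma~\ref{lem:safe}.

By Lemma~\ref{lem:small} and Markov's inequality, \Dense{} accepts a uniform string with probability at most $1/B\le\eps$. It accepts every string whose score exceeds $2B^2$. This gives~(i).

Every string accepted by \Light{} lies in the image of $G^\pi$, so it is at least twice as likely under $G^\pi$ as under the uniform distribution. The advantage of \Light{} is therefore at least half the probability that it accepts $G^\pi(w)$, and this probability is at most $4\eps$ on average. The test accepts whenever $V_\pi(z)\le2B^2$ and the run of $w$ has no heavy label. Hence the run has no heavy label with probability at most $3\eps+4\eps\le1/10$.
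\end{proof}

\subsection{From heavy labels to faked executions}

Fix a cell map $g$ onto $[N]$. Let $\pi:[N]\to\bits^n$ be any function, not necessarily injective, and let $y$ be any string. For a seed $w$ and $i\in[q]$, the \emph{faked execution} $(w,i)$ runs $G(w)$, answering the $i$-th distinct cell with $y$ and all other cells according to $\pi$. We discard it if fewer than $i$ cells are queried. Let $X=X_\pi(z,y)$ be the number of remaining faked executions whose output is $z$. Then $\sum_zX\le q2^s$. If $\pi$ is an injection in a frame and $y$ is an unused label, then
\begin{equation}\label{eq:X}
X_\pi(z,y)=\sum_vC_\pi(z,v,y).
\end{equation}

From now on $N=b^3$ and $\Theta=N/B^2$, and $g$ is a fixed map onto $[N]$ with fibers of equal size. For a quantity $F$ that depends on $(\pi,y,z)$, we write
\[
\mu[F]=2^{-s}\E_{\pi,y}\sum_zF,
\]
where in this expectation the $N+1$ strings $\pi(1),\dots,\pi(N),y$ are \emph{independent and uniform} in $\bits^n$. Note that $\mu[X]\le q$.

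\begin{clm}\label{clm:many}
$\mu\big[X\cdot\ind{X\ge\Theta}\big]\ge4/5$.
\end{clm}

\begin{proof}
First fix a frame $(g,Y)$. Apply Lemma~\ref{lem:plant} with $F(\pi,z,v)=\ind{A_\pi(z,\pi(v))>1}$. The left-hand side is at least $9/10$ by Claim~\ref{clm:tests}(ii). Using the last assertion of Lemma~\ref{lem:stable} and~\eqref{eq:X} on the right-hand side, we obtain
\[
2^{-s}\E_{\pi,y}\sum_zX_\pi(z,y)\cdot\ind{A_\pi(z,y)>1}\ \ge\ \frac9{10}.
\]
Given $\pi$, each unused label is chosen with probability $1/N$. So by Lemma~\ref{lem:small}, the terms with $X<\Theta$ contribute at most $2^{-s}\cdot\frac1N\cdot\Theta\cdot2^sB=1/B$. Therefore $2^{-s}\E_{\pi,y}\sum_zX\cdot\ind{X\ge\Theta}\ge9/10-1/B$.

Now average over a uniform set $Y$ of size $2N$. Then $(\pi,y)$ becomes a uniform list of $N+1$ distinct strings. Independent strings are distinct with probability at least $1-N^2/2^n\ge1-1/b$, so the quantity in the claim is at least $(1-1/b)(9/10-1/B)\ge4/5$.
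\end{proof}

\subsection{Merging cells}

\begin{clm}\label{clm:merge}
There is a frame of size $b^2$ whose count $X'$ of faked executions satisfies
\[
2^{-s}\E_{\pi',y}\sum_zX'_{\pi'}(z,y)\cdot\ind{X'_{\pi'}(z,y)\ge b^3/B^3}\ \ge\ \frac14,
\]
where $\pi'$ is a uniform injection and $y$ is a uniform unused label of that frame.
\end{clm}

\noindent{\bf Intuition.}
We merge the cells into random groups of size $b$ and give each group a single string. This changes nearly every value of $\pi$, so we cannot follow individual executions. However, the mean of the count essentially stays the same while its terms become more correlated, and so a convex function of the count should not decrease. We verify this for a small part of the domain at a time, in the spirit of interpolation arguments for random graphs~\cite{BGT13}.

\begin{proof}
Let $\phi(t)=e^{-t}-1+t$ for $t\ge0$. This function is $1$-Lipschitz, it satisfies $0\le\phi(t)\le\min\{t,t^2\}$, and $\phi(t)\ge t/e$ for $t\ge1$.

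\smallskip\emph{Step 1: Pools.} Partition the $b^3$ cells at random into $b$ \emph{pools} of size $b^2$. Call a faked execution \emph{scattered} if the cells it queries lie in distinct pools, and let $\tX\le X$ count only the scattered ones. A given execution fails to be scattered with probability at most $q^2/b$. We can therefore fix pools for which $\mu[X-\tX]\le q^3/b$. By Claim~\ref{clm:many},
\begin{equation}\label{eq:low}
\mu\big[\Theta\,\phi(\tX/\Theta)\big]\ \ge\ \frac4{5e}-\frac{q^3}b\ \ge\ 0.29.
\end{equation}

\smallskip\emph{Step 2: Grouping.} To \emph{group} a pool, partition it uniformly into $b$ groups of size $b$, and let $\pi$ take one fresh uniform string as its value on each group. Let $\mu'$ be defined like $\mu$, but with all pools grouped independently.

Fix $z$ and $y$. Listing the possible scattered executions, we can write $\tX=\sum_\alpha\ind{\rho_\alpha\subseteq\pi}$. Here $\rho_\alpha$ is the set of unfaked (cell, answer) pairs of an execution. It has at most $q$ cells, and at most one in each pool. Whichever pools have been grouped, different pools are independent and each single value $\pi(v)$ is uniform. Hence each indicator always has expectation $2^{-n|\rho_\alpha|}$, and $\E\tX$ does not change.

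Group the pools one at a time. When it is the turn of a pool $S$, condition on the values of $\pi$ outside $S$. Then
\[
\tX/\Theta=Z_0+\sum_{v\in S}Z_v(\pi(v)),
\]
where $Z_0\ge0$ is a constant and $Z_v\ge0$ collects the terms whose cell in $S$ is $v$. Apply Lemma~\ref{lem:group} with $h_v=1-e^{-Z_v}\le Z_v$. It shows that grouping $S$ lowers the conditional expectation of $e^{-\tX/\Theta}$ by at most $2b^{-1/3}\sum_{v\in S}\E Z_v$. Each term $\alpha$ is charged in at most $q$ pools, so over all pools $\E e^{-\tX/\Theta}$ drops by at most $2qb^{-1/3}\,\E\tX/\Theta$. The linear part of $\phi$ keeps its expectation. Summing over $z$, averaging over $y$ and using~\eqref{eq:low}, we get
\[
\mu'\big[\Theta\,\phi(\tX/\Theta)\big]\ \ge\ 0.29-2q^2b^{-1/3}.
\]
Since $\Theta\,\phi(\tX/\Theta)\le\tX\cdot\ind{\tX\ge\Theta/B}+\tX/B$ and $\Theta/B=b^3/B^3$, it follows that
\begin{equation}\label{eq:high}
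\mu'\big[\tX\cdot\ind{\tX\ge b^3/B^3}\big]\ \ge\ 0.29-2q^2b^{-1/3}-q/B\ \ge\ 0.28.
\end{equation}

\smallskip\emph{Step 3: The new frame.} There are $b^2$ groups in all. Let $g'(x)$ be the group containing $g(x)$, and let $\pi'$ map each group to its string, so that $\pi\circ g=\pi'\circ g'$. The fibers of $g'$ have equal size. In a scattered execution, two calls lie in the same cell if and only if they lie in the same group. Such an execution is therefore identical to the faked execution with the same $(w,i)$ for $g'$ and $\pi'$. Hence $X'\ge\tX$, and~\eqref{eq:high} holds with $X'$ in place of $\tX$.

The $b^2+1$ strings in $(\pi',y)$ fail to be distinct with probability at most $1/b$, and this event contributes at most $q/b$. Conditioned on their being distinct, the expectation is thus at least $1/4$. The conditional distribution is obtained by choosing a uniform set $Y'$ of size $2b^2$, a uniform injection into $Y'$, and a uniform unused label. So some choice of $(g',Y')$ satisfies the claim.
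\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We work in the frame of Claim~\ref{clm:merge} and drop the primes. Write $c_v=C_\pi(z,v,y)$, so that $X=\sum_vc_v$ by~\eqref{eq:X}. The frame has $b^2$ cells, so those with $c_v\le2B^2$ contribute at most $2B^2b^2$ to this sum. If $X\ge b^3/B^3$, then this is at most $X/2$ by~\eqref{eq:standing}. Hence
\[
2^{-s}\E_{\pi,y}\sum_z\sum_vc_v\cdot\ind{c_v>2B^2}\ \ge\ \frac18.
\]
All the runs counted by $c_v$ are real for $\pi^{v\to y}$, so $c_v\le V_{\pi^{v\to y}}(z)$. By Lemma~\ref{lem:plant} with $F(\pi,z,v)=\ind{V_\pi(z)>2B^2}$, the left-hand side is therefore at most
\[
q\cdot\Pr_{\pi,w}\big[V_\pi(G^\pi(w))>2B^2\big].
\]
By Claim~\ref{clm:tests}(i) this is at most $3\eps q=3/100<1/8$, a contradiction. \qed

\section{An \texorpdfstring{$O(n^2/(d\log n)+n\log^2n)$}{O(n2/(d log n) + n log2 n)}-bit seed with \texorpdfstring{$d$}{d} rounds}\label{sec:upper}

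The following theorem shows that Theorem~\ref{thm:lower} is tight up to a constant factor whenever $d\le n/\log^3n$.

\begin{thm}\label{thm:upper}
For every $1\le d\le n$ there is a polynomial-time $(s,d,q)$-generator with
\[
s=O\Big(\frac{n^2}{d\log n}+n\log^2n\Big)\qquad\text{and}\qquad q=O\Big(d+\frac n{\log n}\Big)
\]
that has a polynomial-time $(\eps,\poly(n))$-reduction for every inverse polynomial $\eps$ and all sufficiently large $n$.
\end{thm}

\noindent{\bf Intuition.}
The observation behind~\cite{MZ21} is that for a regular $f$ and independent uniform $x,x'$, the pair $(x,f(x'))$ has exactly $n$ bits of entropy given $f(x)$, whatever the regularity. Hashing it yields $n+\log n$ pseudorandom bits. A chain of such steps gains $\log n$ bits per call and loses $n$ bits once, at its ends. So about $n/\log n$ calls are needed, but only the calls of the first round need inputs from the seed.

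\medskip\noindent{\bf The hash function.}
Let $\ell=\lceil\log n\rceil$ and let $\mathbb F$ be the field of size $2^{\ell^2}$. View $u\in\bits^{2n}$ as the coefficients of a polynomial $p_u$ over $\mathbb F$. For $(\alpha,\beta)\in\mathbb F^2$, let $\mathrm{Enc}(u)_{(\alpha,\beta)}$ be the inner product modulo $2$ of the bit strings $p_u(\alpha)$ and $\beta$. We use the standard list decoder for this code.

\begin{fct}[\cite{GL89,Sud97}]\label{fact:decode}
Let $\delta\ge1/\poly(n)$ and let $n$ be large. Given oracle access to a function that agrees with $\mathrm{Enc}(u)$ on at least a $1/2+\delta$ fraction of $\mathbb F^2$, a randomized polynomial-time algorithm outputs a list that contains $u$ with probability at least $1/2$.
\end{fct}

(One runs the Goldreich--Levin algorithm at polynomially many random points $\alpha$, and applies Sudan's algorithm to the resulting candidate values.)

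A hash function $h:\bits^{2n}\to\bits^{n+\ell}$ is described by a uniform binary $(n+\ell)\times2n$ Toeplitz matrix $\Gamma$ and independent uniform indices $a_1,\dots,a_{n+\ell}\in\mathbb F^2$. Its $j$-th output bit is
\[
h(u)_j=(\Gamma u)_j\oplus\mathrm{Enc}(u)_{a_j}.
\]
The description has $|h|=O(n\log^2n)$ bits. Because of $\Gamma$, every prefix of the output is a universal hash of $u$.

\begin{lem}\label{lem:step}
Let $f$ be regular, and let $h,x,x'$ and $r\in\bits^{n+\ell}$ be independent and uniform. Given an oracle that distinguishes $(h,f(x),h(x,f(x')))$ from $(h,f(x),r)$ with inverse polynomial advantage, one can invert $f$ in polynomial time with inverse polynomial probability.
\end{lem}

\begin{proof}
Let $u=(x,f(x'))$. By the next-bit argument~\cite{Yao82}, there are an index $j$, which we guess, and a predictor that computes $h(u)_j$ from $(h,f(x),h(u)_{<j})$ with probability at least $1/2+\delta$, where $\delta\ge1/\poly(n)$. With probability at least $\delta$ over all the randomness other than $a_j$, the predictor is correct for at least a $1/2+\delta/2$ fraction of the values of $a_j$. Neither $h(u)_{<j}$ nor $(\Gamma u)_j$ depends on $a_j$. So we can try both values of $(\Gamma u)_j$, apply Fact~\ref{fact:decode}, and check the candidates using $f$. This finds a preimage of $f(x)$ from $(h,f(x),h(u)_{<j})$ with probability at least $\delta/2$.

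It remains to dispense with $h(u)_{<j}$. Given $f(x)$, the string $u$ is uniform on the product of a fiber and the image of $f$, a set of size exactly $2^n$. Let $t=\min\{j-1,\ n-2\lceil\log(4/\delta)\rceil\}$. By the leftover hash lemma~\cite{HILL99}, the first $t$ bits of $h(u)$ are within statistical distance $\sqrt{2^{t-n}}\le\delta/4$ of uniform given $(h,f(x))$. We replace them by uniform bits and try all values of the remaining $j-1-t=O(\log n)$ bits. The resulting algorithm needs only $f(x)$, and for the right $j$ it succeeds with probability at least $\delta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $k=\lceil(n+1)/(d\ell)\rceil$. The seed is $(h,x_0,x_1,\dots,x_k)$, and its length $s=|h|+(k+1)n$ is as claimed. For $i=1,\dots,dk$, define $x_{i+k}\in\bits^n$ and $o_i\in\bits^\ell$ by
\[
(x_{i+k},o_i)=h\big(x_i,f(x_{i-1})\big).
\]
The generator outputs $(h,o_1,\dots,o_{dk},x_{dk+1},\dots,x_{dk+k})$. This has $|h|+dk\ell+kn\ge s+1$ bits, and we truncate it to $s+1$. Round $j$ evaluates $f$ at $x_{(j-1)k},\dots,x_{jk-1}$, after which $x_0,\dots,x_{(j+1)k}$ are all known. So $d$ rounds and $dk=O(d+n/\log n)$ calls suffice.

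Define the \emph{state} after step $i$ to be $(h,f(x_i),x_{i+1},\dots,x_{i+k})$, and call it \emph{ideal} if $h,x_i,\dots,x_{i+k}$ are independent and uniform. The initial state is ideal. Each step computes the next state and $o_{i+1}$ from the current state, using $f$. Let $H_i$ be the distribution of the output when $o_1,\dots,o_i$ are uniform and the computation continues from an independent ideal state after step $i$. Then $H_0$ is the output of the generator and $H_{dk}$ is uniform. The distributions $H_i$ and $H_{i+1}$ are obtained by applying the same efficient procedure to the two distributions of Lemma~\ref{lem:step}, with $x=x_{i+1}$ and $x'=x_i$. A distinguisher with advantage $\eps$ against the generator has advantage at least $\eps/(dk)$ for one such pair. The reduction guesses this pair and applies the lemma.
\end{proof}

\section{Conclusion}

For regular one-way functions of unknown regularity, a black-box generator cannot have both a short seed and few rounds. Over nearly the whole range of $d$, the best product of the two is $\Theta(n^2/\log n)$.

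Several questions remain. Our proof does not cover reductions that receive advice about their oracles, and it would be good to extend it to them. Mazor and Zhang~\cite{MZ21} also build non-adaptive universal one-way hash functions from regular functions, and we do not know whether the same trade-off governs their key and input lengths. Finally, for arbitrary one-way functions the non-adaptive construction of~\cite{HRV10} has seed length $\tilde O(n^4)$, while the adaptive construction of~\cite{VZ12} has seed length $\tilde O(n^3)$. Our bound applies there too, but it is far from both, and it does not tell us whether adaptivity helps in that setting.

\end{document}
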